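# The Nuclear Shell Model in a Single $j$ Shell: Quantum Hardness and Quantum Advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** The computational complexity of the ground state energy of the nuclear shell model is determined for its most constrained version: identical nucleons in one $j$ shell, with a rotationally invariant two-body force specified by the matrix elements $V_J$. Three results are proved: i) the ground state energy of any system of hard-core bosons with real hopping and density interactions is reproduced by such a shell model with polynomial overhead, ii) estimating the single-$j$ ground state energy to inverse-polynomial accuracy is QMA-complete, and iii) the problem becomes BQP-complete when a trial state with appreciable low-energy weight is supplied, even if that state is a product of nucleon pairs on a Slater determinant. The construction uses no external field. Part of the nucleons form an intrinsic frame, and the others move through it as time-reversed pairs. The results concern worst-case interactions in large, dilute shells.

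## 1 Introduction

In this work, we ask whether quantum computers have a provable advantage for shell model ground states. García-Ramos, Sáiz, Arias, Lamata and Pérez-Fernández [1] single out this calculation as one of three nuclear problems where an advantage may arise. Their evidence comes from variational calculations in the $p$, $sd$ and $pf$ shells [2]. Later work has supplied fault-tolerant algorithms, resource estimates and benchmarks [3,4]. These studies bound the quantum cost from above, but they do not prove that the problem is hard.

Hardness is known for other fermionic systems. Ground state energies are QMA-hard for general two-body Hamiltonians [5], for electrons in magnetic fields [6], for electronic structure in a fixed basis [7] and, according to a recent preprint, for the continuum Coulomb problem [8]. With a trial state, the problem for spin Hamiltonians is BQP-complete [9,10]. In all these cases the instance is written into site-dependent couplings, an external potential or a chosen basis. Hardness with spatial symmetry is also known [11–13], but for models on a lattice.

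A single $j$ shell has none of these resources. All nucleons are identical, every pair feels the same force, and the one-body Hamiltonian is a constant. Rotational invariance leaves only $j+\frac12$ parameters. We show that this model is nevertheless QMA-complete, and BQP-complete with a trial state. To our knowledge, neither result was known, even for shell models with many orbits. The new ingredient is a two-body force under which the nucleons themselves build the sites of a lattice model.

Section 2 introduces the model and a representation of it on the sphere. Section 3 defines the computational problems and collects the known results that we use. Section 4 contains the theorems and their proofs, and Section 5 discusses their scope.

## 2 The Nuclear Physics Setting

### 2.1 The Single-$j$ Shell Model

Let $j$ be half an odd integer, $d=2j+1$, and let $\mathfrak h=\mathbb C^d$ carry angular momentum $j$. The Hamiltonian of $N$ identical nucleons acts on $\Lambda^N\mathfrak h$ as [14]

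$$H=\sum_{a<b}V_{ab},\qquad V=\sum_{J=0,2,\dots,2j-1}V_JP_J, \tag{1}$$

where $P_J$ projects a pair onto angular momentum $J$. Its lowest eigenvalue is denoted by $E_0$. Equation (1) also describes spin-polarized electrons in the lowest Landau level on a sphere, with the $V_J$ as Haldane pseudopotentials [15].

### 2.2 Nucleons as Points on a Sphere

We use the standard spin coherent state representation [16,17]. Let $X$ be the unit sphere with its uniform probability measure, and write $|E|$ for the measure of a set. The coherent state $|x\rangle$ has angular momentum projection $j$ along $x$, and

$$d\int|x\rangle\langle x|\,dx=1,\qquad |\langle x|y\rangle|^2=\Big(\frac{1+x\cdot y}{2}\Big)^{2j}.$$

Thus $(U\phi)(x)=\sqrt d\,\langle x|\phi\rangle$ defines an isometry $U:\mathfrak h\to L^2(X)$. We write $\Theta=UU^\dagger$ for the projector onto its range.

Let $|\mathrm s\rangle$ be the normalized $J=0$ pair, and let $s(x,y)$ be the function $(U\otimes U)|\mathrm s\rangle$. It is antisymmetric, with $|s(x,y)|^2=d\,(1-|x+y|^2/4)^{2j}$. Since $|x+y|^2/4$ is uniformly distributed on $[0,1]$,

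$$\int|s(x,y)|^2dy=1,\qquad \int_{|x+y|\ge r}|s(x,y)|^2dy\le e^{-dr^2/4}. \tag{2}$$

The two members of the pair are therefore almost antipodal.

By (2), $(Rf)(x,y)=f(x)s(x,y)$ is an isometry from $L^2(X)$ into $L^2(X^2)$. Given bounded real functions $w,\tau$ on $[-1,1]$, let $\mathcal T$ be the integral operator with kernel $\tau(x\cdot x')$, and define

$$\hat K=R\,\mathcal T R^\dagger,\qquad \hat V=w(x\cdot y)+\hat K. \tag{3}$$

The first term of $\hat V$ is a pair potential. The second is a multipole pairing force, and $\|\hat K\|\le\|\tau\|_\infty$.

**Lemma 1.** *The operator $(U\otimes U)^\dagger\hat V(U\otimes U)$ equals $\sum_JV_JP_J$, with $|V_J|\le\|w\|_\infty+\|\tau\|_\infty$. If $w$ and $\tau$ are step functions with rational values and breakpoints, the $V_J$ are rational and computable in time polynomial in $d$ and the length of these data.*

*Proof.* The potential gives $d^2\iint w(x\cdot y)|x,y\rangle\langle x,y|$, which commutes with rotations. The pairing term gives $\mathcal C\mathcal T\mathcal C^\dagger$, where $\mathcal Cf=(U^\dagger fU\otimes1)|\mathrm s\rangle$. The map $\mathcal C$ intertwines rotations, and $\mathcal C^\dagger \mathcal C$ has kernel $d|\langle x|y\rangle|^2$. Each $J$ occurs once in $\mathfrak h\otimes\mathfrak h$, so Schur's lemma gives the stated form.

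We take a trace for the first term and use the Funk–Hecke formula for the second. This yields

$$V_J=\frac{d^2}{2(2J+1)}\int_{-1}^1w\,\pi_J\,dz+\frac d4\int_{-1}^1\tau L_J\,dz\int_{-1}^1\Big(\frac{1+z}2\Big)^{2j}L_J\,dz. \tag{4}$$

Here $L_J(z)$ is the Legendre polynomial, and $\pi_J(x\cdot y)=\langle x,y|P_J|x,y\rangle$ is

$$\pi_J(z)=\sum_{k=0}^{2j}\binom{2j}{k}\Big(\frac{1-z}2\Big)^k\Big(\frac{1+z}2\Big)^{2j-k}\langle j,j;\,j,j-k|J,2j-k\rangle^2 .$$

Squared Clebsch–Gordan coefficients are rational and computable in polynomial time by Racah's formula. Hence (4) consists of integrals of rational polynomials over rational intervals. The bound on $V_J$ follows from $\|\hat V\|\le\|w\|_\infty+\|\tau\|_\infty$. ∎

With these matrix elements, $\langle\psi|H|\psi\rangle$ equals the expectation of $\sum_{a<b}\hat V_{ab}$ in the antisymmetric function $U^{\otimes N}\psi$.

## 3 Quantum Complexity and Hard-Core Bosons

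BPP and BQP are the classes of promise problems solvable in polynomial time by randomized classical and by quantum computers, respectively. QMA contains those whose positive instances have a quantum proof that can be checked in quantum polynomial time [18]. We consider two problems.

* **The energy problem.** The input consists of $d$, $N$ and an integer $k$ in unary, rational $V_J\in[-1,1]$, and rational thresholds with $E_+-E_-\ge1/k$. One must decide whether $E_0\le E_-$ or $E_0\ge E_+$, given that one of the two holds.
* **The guided energy problem.** The input also contains a quantum circuit that prepares a trial state. It is promised that this state has weight at least $1/k$ on the $N$-nucleon eigenstates with energy at most $E_0+(E_+-E_-)/4$.

The second problem follows [9], with a low-energy window in place of the exact ground space.

Our reductions start from $p$ hard-core bosons on $M$ sites,

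$$h=\sum_{i<k}\Big[t_{ik}(\sigma_i^+\sigma_k^-+\sigma_k^+\sigma_i^-)+u_{ik}n_in_k\Big], \tag{5}$$

where $n_i=\sigma_i^+\sigma_i^-$ and $t_{ik},u_{ik}\in[-1,1]$ are rational. The Hilbert space $\mathcal B$ has a basis $|S\rangle$ labelled by the $p$-element sets of sites, and $\|h\|\le M^2$.

Two published results are needed.

* Estimating $\lambda_{\min}(h)$ to an accuracy whose inverse is given in unary is QMA-hard, already for $u_{ik}=0$ and $t_{ik}\in\{0,1\}$ [19].
* The CNOT gate and the real one-qubit rotation with cosine $3/5$ are universal for BQP [20].

We also use the projection lemma of Kempe, Kitaev and Regev [21].

**Lemma 2.** *Let $\Pi$ be a projector, $\Phi\ge1-\Pi$, and $B$ Hermitian with $\|B\|\le\beta<\Lambda/2$. If $E$ is the infimum of $\langle B\rangle$ over unit vectors in the range of $\Pi$, then $\Lambda\Phi+B\ge E-\beta^2/(\Lambda-2\beta)$.*

*Proof.* For a unit vector $\Psi$ with $y=\|(1-\Pi)\Psi\|$, the expectation is at least $E+(\Lambda-2\beta)y^2-2\beta y$. Minimize over $y$. ∎

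## 4 Shell Model Ground States and Quantum Computation

### 4.1 Main Results

**Theorem 1.** *Let $h$ be as in (5), with $3\le p\le M$, and let $0<\varepsilon<1$. In time polynomial in $1/\varepsilon$ and the length of $h$, one can compute $j$ and rational numbers $V_J$ and $E_*$, with $j$ and $|V_J|$ polynomially bounded in $M/\varepsilon$, such that for $N=8p$:*

*i) $|E_0-E_*-\lambda_{\min}(h)|\le\varepsilon$;*

*ii) there is a linear map $\mathcal E:\mathcal B\to\Lambda^N\mathfrak h$ with $\|\mathcal E^\dagger\mathcal E-1\|\le\varepsilon$ and $\|\mathcal E^\dagger(H-E_*)\mathcal E-h\|\le\varepsilon$;*

*iii) each $\mathcal E|S\rangle$ is a product of $p$ pair creation operators acting on a Slater determinant. After normalization, it can be prepared within trace distance $\varepsilon$ in quantum polynomial time.*

**Theorem 2.** *The energy problem is QMA-complete. The same holds for equal numbers of protons and neutrons in one $j$ shell with an isospin-invariant force.*

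**Theorem 3.** *The guided energy problem is BQP-complete. It remains BQP-hard when the circuit prepares, to inverse-polynomial accuracy, a product of pairs on a Slater determinant.*

The proof of Theorem 1 rests on the following picture. A strong potential places $6p$ nucleons at the vertices of an octahedron of arbitrary orientation. Their distances to the other $2p$ nucleons confine these to $M$ antipodal pairs of small wells. The pairing force then binds them into $p$ bosons. All separations between wells are different, so a force that depends only on distance can set every $t_{ik}$ and $u_{ik}$ independently.

### 4.2 Design of the Interaction

The octahedron is enforced by the following geometric fact.

**Lemma 3.** *There is $\kappa\in(0,1/20)$ with this property. Suppose that four unit vectors in $\mathbb R^3$ have every $|x_a\cdot x_b|$ within $\kappa$ of either $0$ or $1/\sqrt3$. Then exactly three pairs are of the second kind, and they share a vector.*

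*Proof.* The Gram matrix is singular. There are finitely many sign patterns, so by continuity it suffices to classify the singular matrices $1+A/\sqrt3$, where $A$ is a signed adjacency matrix on four vertices.

Such an $A$ has eigenvalue $-\sqrt3$. Its characteristic polynomial has integer coefficients and its trace is zero, so its spectrum is $\{\pm\sqrt3,\pm\mu\}$ for some real $\mu$. If the graph has $e$ edges, then $2e=\operatorname{tr}A^2=6+2\mu^2$. Hence $\det A=3\mu^2=3(e-3)\ge0$.

On the other hand,

$$\det A=m_1^2+m_2^2+m_3^2-2(m_1m_2+m_2m_3+m_3m_1),$$

with $m_1=A_{12}A_{34}$, $m_2=A_{13}A_{24}$ and $m_3=A_{14}A_{23}$. This expression takes only the values $-3,0,1,4,5$. Therefore $\det A=0$ and $e=3$.

Three edges that contain a perfect matching would give $\det A=1$. A triangle would give $\operatorname{tr}A^3\ne0$, contradicting the symmetry of the spectrum. Only the star remains. ∎

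Fix a rational unit vector $(c_1,c_2,c_3)$ with distinct coordinates within $\kappa/2$ of $1/\sqrt3$. Since no $c_r^2$ equals $1/3$,

$$c_{k_1}^2+c_{k_2}^2+c_{k_3}^2=1\quad\text{only if }k_1,k_2,k_3\text{ are distinct.} \tag{6}$$

Put $\gamma=(1+c_1^2/c_3^2)^{1/2}$, and fix a sufficiently small rational constant $\rho>0$. Constants in $O(\cdot)$ depend only on these choices.

Let $q=\max(q_0,\lceil M/\varepsilon\rceil)$, where the integer constant $q_0$ is chosen last and is sufficiently large. Set

$$\ell=q^{-11},\quad\delta=q^{-12},\quad\eta=q^{-31},\quad\Lambda=q^{58},\quad d=2q^{290},\quad\Delta=2M^2 .$$

These exponents are not optimized. Let $\alpha$ be a rational approximation to $2\delta^2/(\pi c_3)$ with relative error at most $q^{-8}$.

The wells are positioned by the integers $g_i=i+Mi^2\le2q^3$, for $1\le i\le M$. They form a Sidon set, in the spirit of [22]. Indeed, for $i<k$, the difference $g_k-g_i$ determines $k-i$ by reduction modulo $M$, and then determines $k+i$.

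Given an orthonormal basis $e=(e_1,e_2,e_3)$, write $y_r=y\cdot e_r$. For a half-width $\delta'=\delta+O(\eta)$, define the wells

$$\Omega_i^+=\{y\in X:\ |y_1-c_1-\ell g_i|\le\delta',\ |y_2-c_2|\le\delta',\ y_3>0\},\qquad\Omega_i^-=-\Omega_i^+ .$$

Let $\Omega_i=\Omega_i^+\cup\Omega_i^-$ and $\Omega=\bigcup_i\Omega_i$. The measure on $X$ is $dy_1dy_2/(4\pi |y_3|)$, and $|y_3|=c_3+O(q^{-8})$ on $\Omega$. Thus

$$|\Omega_i|=\alpha\,\big(1+O(q^{-8})\big). \tag{7}$$

Let $D(z)$ be the integer nearest to $\sqrt{2-2z}/(\gamma\ell)$, with ties rounded up. Then $D(x\cdot y)$ measures $|x-y|$ in units of $\gamma\ell$. For $x\in\Omega_i^+$ and $y\in\Omega_k^+$, a Taylor expansion of the third coordinate gives

$$|x-y|=\gamma\ell|g_i-g_k|+O(\delta+\ell^2g_M^2).$$

The error is $O(\ell/q)$, so

$$D(x\cdot y)=|g_i-g_k|. \tag{8}$$

The allowed values of $|x\cdot y|$ form the union $Z$ of the sets

$$Z_0=[0,\eta],\qquad Z_1=\bigcup_i[c_1+\ell g_i-\delta,\ c_1+\ell g_i+\delta],\qquad Z_2=[c_2-\delta,c_2+\delta],$$

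$$Z_3=[c_3-\rho,c_3+\rho],\qquad Z_4=[1-\rho,1].$$

We now define three step functions:

$$\varphi(z)=N^4\,\mathbf 1[|z|\notin Z]+N^2\,\mathbf 1[z\ge1-\rho]+\mathbf 1[D(z)=0], \tag{9}$$

$$v(z)=\begin{cases}u_{ik}/2,&D(z)=g_k-g_i,\ i<k,\\0,&\text{otherwise,}\end{cases}\qquad
\tau(z)=\begin{cases}-\Delta/\alpha,&D(|z|)=0,\\t_{ik}/\alpha,&D(|z|)=g_k-g_i,\ i<k,\\0,&\text{otherwise.}\end{cases}$$

Their breakpoints are rational because $\gamma^2$ is rational. The $V_J$ are obtained from Lemma 1 with this $\tau$ and with $w=\Lambda\varphi+v$. They satisfy the size and running time claims of Theorem 1.

Put $\varphi_0=(8N^2+6)\binom p2$ and $E_*=\Lambda\varphi_0-p\Delta$. Then $H-\Lambda\varphi_0$ is the compression to $U^{\otimes N}\Lambda^N\mathfrak h$ of

$$\hat H=\Lambda\Phi+B,\qquad\Phi=\sum_{a<b}\varphi(x_a\cdot x_b)-\varphi_0,\qquad B=\sum_{a<b}\big(v(x_a\cdot x_b)+\hat K_{ab}\big). \tag{10}$$

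Since $N\le8q$, we have $\|\tau\|_\infty=O(q^{26})$, $\|B\|=O(q^{28})$ and $\|\hat H\|=O(q^{64})$.

### 4.3 Formation of an Intrinsic Frame

We call a configuration of $N$ points *admissible* if $\Phi=0$.

**Lemma 4.** *The function $\Phi$ takes nonnegative integer values. An admissible configuration consists of $6p$ frame points and $2p$ active points. There is an orthonormal basis $e$ such that:*

*i) $p$ frame points lie within $O(\eta)$ of each of the six vectors $\pm e_r$;*

*ii) the active points lie in distinct wells $\Omega_i^\pm$ of half-width $\delta+C\eta$, where $C$ is a constant.*

*Up to order and signs, $e$ can be chosen as a function of the frame points alone.*

*Conversely, suppose that $p$ points lie within $\eta/3$ of each $\pm e_r$, and that the others occupy $2p$ distinct wells of half-width $\delta-\eta$, with $p$ of each sign. Then the configuration is admissible.*

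*Proof.* If some $|x_a\cdot x_b|\notin Z$, then $\sum\varphi\ge N^4>\varphi_0$. Assume from now on that all these values lie in $Z$.

*Counting.* Each $|x_a\cdot x_b|$ is either below $0.7$ or at least $1-\rho$. For small $\rho$, the triangle inequality therefore shows that $|x_a\cdot x_b|\ge1-\rho$ and $x_a\cdot x_b\ge1-\rho$ are equivalence relations. We call their classes *axes* and *groups*, respectively. An axis contains at most two groups.

Join two axes if the absolute inner products between them lie in $Z_1\cup Z_2\cup Z_3$. This does not depend on the representatives, because changing one alters the absolute inner product by at most $\sqrt{2\rho}$. By Lemma 3, any four axes form a star.

There cannot be five axes. A fifth axis would have to be joined to all three leaves of a star. Together with the centre and two leaves, it would then give four axes with at least four edges.

Thus there are at most eight groups. By strict convexity, the number of pairs within groups is at least $8\binom p2$, with equality only for eight groups of size $p$. In every other case,

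$$\sum\varphi\ge8N^2\binom p2+N^2>\varphi_0 .$$

*Geometry.* Suppose that there are eight groups of size $p$. The four axes form a star. We call the points of its leaves frame points, and those of its centre active points.

Choose one point in each leaf. Their inner products are at most $\eta$ in absolute value, so Gram–Schmidt orthogonalization moves them by $O(\eta)$ and gives a basis $e$. Every frame point has inner products $O(\eta)$ with two of the $e_r$. This proves i).

It follows that the frame contributes exactly $6\binom p2$ to the last term of (9). Hence $\Phi\ge0$, with equality precisely when no two active points have $D=0$.

For an active point $y$, each $|y_r|$ lies within $O(\eta)$ of some $Z_{k_r}$, with $k_r\in\{1,2,3\}$. Since $\sum y_r^2=1$ and $\rho$ is small, (6) makes $(k_1,k_2,k_3)$ a permutation. All active points lie within $\sqrt{2\rho}$ of one vector or its negative. They therefore share this permutation and, up to an overall sign, their sign pattern.

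After reordering the $e_r$ and changing their signs, every active point lies in a well of half-width $\delta+C\eta$. By (8), $\Phi=0$ means that these wells are distinct. This proves ii).

For the converse, the stated tolerances put all absolute inner products in $Z$. There are eight groups of size $p$, and only pairs within a frame group have $D=0$. ∎

Let $\Pi$ project onto admissible configurations. Write $\Pi=\sum_I\Pi_I$, where $I$ is the set of labels of the active points. Let $B_I$ be the part of $B$ with both labels in $I$. The next lemma shows that the frame is inert.

**Lemma 5.** $\ \big\|\Pi B\Pi-\sum_I\Pi_IB_I\Pi_I\big\|=O(q^{-2})$.

*Proof.* On admissible configurations, $v$ vanishes for every pair that contains a frame point. It remains to treat $\hat K_{ab}$.

Suppose that $F(x,y)$ vanishes unless $x\in E$ or $y\in E$. By (2) and the Cauchy–Schwarz inequality,

$$\|R^\dagger F\|_{L^1}\le\iint|s||F|\le(2|E|)^{1/2}\|F\|.$$

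Consequently $\|\hat KF\|\le\|\tau\|_\infty(2|E|)^{1/2}\|F\|$.

Fix all coordinates except $x_a$ and $x_b$. Since $p\ge3$, a frame point among these two lies within $O(\eta)$ of one of the fixed points. It thus belongs to a set $E$ of measure $O(N\eta^2)$. With $\Pi_{ab}=\sum_{I\ni a,b}\Pi_I$, this gives

$$\|\Pi\hat K_{ab}\Pi-\Pi_{ab}\hat K_{ab}\Pi_{ab}\|=O(\|\tau\|_\infty\sqrt N\,\eta).$$

Summed over all pairs, these errors are $O(q^{-5/2})$.

Finally, a point of an admissible configuration is a frame point exactly when it has $D=0$ with another point. If $a$ and $b$ are active, the remaining coordinates therefore determine $I$. Hence $\Pi_I\hat K_{ab}\Pi_{I'}=0$ whenever $I\ne I'$ and both sets contain $a$ and $b$. ∎

### 4.4 Nucleon Pairs as Hard-Core Bosons

Fix a basis $e$ and a half-width $\delta'=\delta+O(\eta)$. Define

$$\tilde s_i=s\,\mathbf 1[x\in\Omega_i],\qquad s_i=s\,\mathbf 1\big[(x,y)\in(\Omega_i^+\times\Omega_i^-)\cup(\Omega_i^-\times\Omega_i^+)\big],\qquad\chi_i=\frac{s_i}{\|s_i\|}.$$

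The function $\chi_i$ is antisymmetric, and $\|\tilde s_i\|^2=|\Omega_i|$.

Let $r(x)$ be the distance from $x$ to the complement of its well. The points of $\Omega_i$ with $r(x)\le r$ have measure $O(\delta r)$. By (2),

$$\|\tilde s_i-s_i\|^2\le\int_{\Omega_i}e^{-d\,r(x)^2/4}dx=O(\delta/\sqrt d)=\alpha\,O(q^{-133}). \tag{11}$$

Let $A_i^\dagger$ create the pair $\chi_i$ in the fermionic Fock space over $L^2(X)$, and put $F_S=\prod_{i\in S}A_i^\dagger|0\rangle$. Let $\mathcal D$ be the space of antisymmetric functions on $\Omega^{2p}$ that vanish whenever two points share a well $\Omega_i^\pm$. The $F_S$ with $|S|=p$ are orthonormal vectors of $\mathcal D$. Write $B_{\rm act}$ for the operator $B$ on $2p$ particles.

**Lemma 6.** *As a quadratic form on $\mathcal D$,*

$$B_{\rm act}\ge\lambda_{\min}(h)-p\Delta-O(q^{-2}).$$

*Moreover, the matrix $\langle F_S|B_{\rm act}|F_{S'}\rangle$ differs from $h-p\Delta$ by $O(q^{-2})$ in operator norm.*

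*Proof.* Set $t_{ki}=t_{ik}$ and $t_{ii}=-\Delta$. The function $\tau$ is even, so (8) shows that $\tau(x\cdot x')=t_{ik}/\alpha$ throughout $\Omega_i\times\Omega_k$. Between functions supported in $\Omega^2$, we therefore have exactly

$$\hat K=\alpha^{-1}\sum_{i,k}t_{ik}|\tilde s_i\rangle\langle\tilde s_k|.$$

Equations (7) and (11) give $\|\alpha^{-1/2}\tilde s_i-\chi_i\|=O(q^{-8})$. Replacing $\alpha^{-1/2}\tilde s_i$ by $\chi_i$ changes $B_{\rm act}$ by $O(N^2M^2\Delta q^{-8})=O(q^{-2})$. After this replacement, its form on $\mathcal D$ is that of

$$\sum_{i,k}t_{ik}A_i^\dagger A_k+\frac12\sum_{i<k}u_{ik}\big(N_i^+N_k^++N_i^-N_k^-\big), \tag{12}$$

where $N_i^\pm$ counts the particles in $\Omega_i^\pm$.

In $\mathcal D$, each $\Omega_i$ holds at most two particles. On these local states, $A_i$ maps $\chi_i$ to the vacuum and annihilates everything orthogonal to $\chi_i$. The $A_i$ are even operators, so no fermionic signs arise between sites. Thus the form of $A_i^\dagger A_k$ is that of $\sigma_i^+\sigma_k^-$, with $\sigma_i^+=|\chi_i\rangle\langle0|$.

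The number $m$ of sites in the state $\chi_i$ is conserved by this form. The terms with $i=k$ equal $-m\Delta$, and all the others together have norm at most $M^2$.

If $m=p$, every particle belongs to a pair $\chi_i$. This sector is spanned by the $F_S$, and (12) equals $h-p\Delta$ on it. If $m\le p-1$, then (12) is at least

$$-(p-1)\Delta-M^2=M^2-p\Delta\ge\lambda_{\min}(h)-p\Delta .\qquad∎$$

### 4.5 The Ground State Energy: Proof of Theorem 1

**Lower bound.** Let $\Psi$ be antisymmetric and supported on admissible configurations. By Lemma 5, it suffices to bound each $\langle\Pi_I\Psi|B_I|\Pi_I\Psi\rangle$.

The operator $B_I$ does not act on the frame coordinates, so we fix them. Lemma 4 then fixes $e$ up to order and signs. Different choices give at most 24 distinct sets $\Omega$, which are disjoint because the $c_r$ are positive and distinct.

As a function of the active coordinates, $\Pi_I\Psi$ is a sum of vectors in the corresponding spaces $\mathcal D$. Each term of $B_I$ moves at most two of the $2p\ge6$ active points, so it does not connect different spaces. We apply Lemma 6 to each piece, integrate over the frame coordinates and sum over $I$. This gives

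$$\langle\Psi|B|\Psi\rangle\ge\big(\lambda_{\min}(h)-p\Delta-O(q^{-2})\big)\|\Psi\|^2 .$$

By Lemma 4, $\Phi\ge1-\Pi$. Apply Lemma 2 on the antisymmetric subspace, where its error is $O(q^{56}/\Lambda)=O(q^{-2})$. Compression to the physical shell preserves a lower bound, so

$$E_0\ge E_*+\lambda_{\min}(h)-O(q^{-2}). \tag{13}$$

**Trial states.** Take the standard basis $e$ and wells of half-width $\delta-\eta$. For each $n\in\{\pm e_r\}$ and $0\le k<p$, let $\phi_{n,k}\in\mathfrak h$ have angular momentum projection $j-k$ along $n$. With $\xi=|x-n|^2/4$,

$$|U\phi_{n,k}|^2=d\binom{2j}k\xi^k(1-\xi)^{2j-k}.$$

The mean of $\xi$ is $(k+1)/(d+1)$. By Markov's inequality, the weight outside the cap $|x-n|\le\eta/3$ is at most $36p/(d\eta^2)$.

Let $f_{n,k}$ be the normalized restriction of $U\phi_{n,k}$ to this cap. These $6p$ functions are orthonormal. Different caps are disjoint, and the restriction to one cap preserves the angular momentum projection along its axis. Also,

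$$\|(1-\Theta)f_{n,k}\|^2\le\frac{36p}{d\eta^2}=O(q^{-227}). \tag{14}$$

The function $\tilde s_i$ lies in the range of $1\otimes\Theta$. Hence (11) and antisymmetry give

$$\|\big(1\otimes(1-\Theta)\big)\chi_i\|^2=\|\big((1-\Theta)\otimes1\big)\chi_i\|^2=O(q^{-133}). \tag{15}$$

Define an isometry $\hat{\mathcal E}$ by letting $\hat{\mathcal E}|S\rangle$ be $\prod_{i\in S}A_i^\dagger$ acting on the Slater determinant of the $f_{n,k}$. By the converse in Lemma 4, its range is supported on admissible configurations. Lemmas 5 and 6 therefore imply

$$\|\hat{\mathcal E}^\dagger\hat H\hat{\mathcal E}-(h-p\Delta)\|=O(q^{-2}). \tag{16}$$

**Return to the shell.** We use $1-\Theta^{\otimes N}\le\sum_a(1-\Theta)_a$. The right side is a one-body operator. It has no matrix element between $\hat{\mathcal E}|S\rangle$ and $\hat{\mathcal E}|S'\rangle$ for $S\ne S'$, because the occupation of some $\Omega_i$ differs by two.

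Its diagonal elements are sums of the terms (14) and (15), since the factors of $\hat{\mathcal E}|S\rangle$ have disjoint supports. We obtain the operator norm bound

$$\zeta:=\|(1-\Theta^{\otimes N})\hat{\mathcal E}\|=O(q^{-66}).$$

Set $\mathcal E=(U^\dagger)^{\otimes N}\hat{\mathcal E}$. Then $\|\mathcal E^\dagger\mathcal E-1\|=\zeta^2$. Inserting $\Theta^{\otimes N}$ on both sides of $\hat H$ in (16) costs at most $2\zeta\|\hat H\|=O(q^{-2})$. Thus

$$\|\mathcal E^\dagger(H-E_*)\mathcal E-h\|=O(q^{-2}).$$

Applying $\mathcal E$ to a ground state of $h$ gives the upper bound that matches (13). For large $q_0$, all these errors are below $1/q\le\varepsilon$. This proves i) and ii).

**Preparation.** The map $(U^\dagger)^{\otimes N}$ acts on each creation operator separately. Therefore $\mathcal E|S\rangle$ has the form stated in iii).

To prepare it, partition $X$ into the $2p$ occupied wells, the six caps and the remainder. Let $\mathbf 1_\nu$ denote their indicators, and put $T_\nu=U^\dagger\mathbf 1_\nu U$. Sending $\mathbf 1_\nu U\phi$ to $T_\nu^{1/2}\phi$ in the $\nu$th copy of $\mathfrak h$ defines an isometry $Y$ into $(2p+7)d$ modes.

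The state $\hat{\mathcal E}|S\rangle$ is built from orbitals in the domain of $Y$. Its image is a product of a Slater determinant and $p$ two-particle states on disjoint sets of modes. A polynomial-size circuit prepares this product.

Next apply a one-body unitary that takes $YU\phi$ to $\phi$ in the first $d$ modes. The result is $\mathcal E|S\rangle$ plus a vector of norm at most $\zeta$.

The entries of $T_\nu$ are integrals of explicit polynomials over explicit regions of the sphere. Riemann sums compute them to any inverse-polynomial accuracy. This suffices, because the matrix square root is Hölder continuous and the norms by which we divide are at least inverse-polynomial. ∎

### 4.6 Hardness without a Trial State: Proof of Theorem 2

Under the Jordan–Wigner mapping, $H$ is a sum of $O(d^4)$ Pauli strings with efficiently computable, polynomially bounded coefficients. A verifier can check the particle number and estimate the energy by sampling these strings. This is the standard argument for membership in QMA [5,18].

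For hardness, take an instance of [19] that distinguishes $\lambda_{\min}(h)\le E$ from $\lambda_{\min}(h)\ge E+3\varepsilon$. If $p\le2$, it can be solved directly in polynomial time. Otherwise apply Theorem 1, with $E_-=E_*+E+\varepsilon$ and $E_+=E_*+E+2\varepsilon$. Dividing all energies by $\max(1,\max_J|V_J|)$ leaves an inverse-polynomial gap.

For protons and neutrons, use these normalized $V_J$ in the $T=1$ channels, which have even $J$. Set $V_J=2N$ in the $T=0$ channels, which have odd $J$. The latter contribute

$$N\Big[\frac N2\Big(\frac N2+1\Big)-T(T+1)\Big]$$

to a state of total isospin $T$. This is zero for $T=N/2$ and at least $N^2$ otherwise. The remaining interaction has norm at most $\binom N2$, so the ground state has $T=N/2$.

This isospin sector has the spectrum of the identical-nucleon problem, and it is present for equal proton and neutron numbers. A final rescaling by $2N$ proves hardness. Membership follows as before. ∎

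### 4.7 Quantum Advantage with a Trial State: Proof of Theorem 3

For membership in BQP, prepare the trial state, check its particle number, and apply phase estimation with accuracy $(E_+-E_-)/8$ and exponentially small failure probability. Repeat $O(k)$ times, and accept if any estimate lies below $(E_-+E_+)/2$. The promise on the trial state makes this procedure correct with high probability.

For hardness, we encode a circuit in a Hamiltonian of the form (5). We use Kitaev's history state [18], the routing of controlled gates of Nagaj [23] and of Lloyd and Terhal [24], and a weak output term as in [10].

**The boson model.** Take a circuit of $G$ gates on $p\ge3$ qubits, initially all zero. By [20], we may assume that gate $g$ applies a rational orthogonal matrix $O_{g,c}$ to its target when its control has value $c$. For a one-qubit gate, the two matrices coincide and the control is any other qubit.

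Consider the $m=2G+1$ times $t=0,\dots,2G$, and let step $t$ lead from $t-1$ to $t$. Assign steps $2g-1$ and $2g$ to the target of gate $g$. For each qubit, cut the time axis into intervals at its own steps.

Each interval receives two sites, labelled by a bit $z$. The exception is the interval $\{2g-1\}$ of the target of gate $g$, which receives four sites $(z,c)$. We forbid the simultaneous occupation of:

* two sites of the same qubit;
* two sites whose intervals are disjoint;
* a site $(z,c)$ of gate $g$ and a site of its control whose bit differs from $c$.

An allowed configuration of $p$ bosons occupies one site for each qubit. Its intervals intersect pairwise, so they share a time. This time is unique, since every step cuts the time axis of some qubit. Allowed configurations thus correspond exactly to the states $|t\rangle|z_1\dots z_p\rangle$.

Across step $2g-1$, introduce hopping $z\leftrightarrow(z,c)$ with amplitude $-1$. Across step $2g$, introduce hopping $(z,c)\leftrightarrow z'$ with amplitude $-(O_{g,c})_{z'z}$.

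A hop across step $t$ can join two allowed configurations only if their times are $t-1$ and $t$. Otherwise a step of another qubit would lie between the two times, although that qubit has not changed its interval. On allowed configurations, the hopping is therefore

$$-\sum_{t=1}^{2G}\big(|t\rangle\langle t-1|\otimes U_t+\text{h.c.}\big),$$

where $U_{2g-1}=1$ and $U_{2g}$ is gate $g$.

The indicators $[t=0]$ and $[t=2G]$ and the bits $z_a$ are linear in the occupations. Define

$$h_0=\text{hopping}+2-[t=0]-[t=2G]+[t=0]\sum_az_a,\qquad h_1=[t=2G](1-z_1),$$

$$h=\Lambda'\sum_{\text{forbidden}}n_in_k+h_0+\mu h_1 .$$

At fixed particle number, $n_i=(p-1)^{-1}\sum_{k\ne i}n_in_k$. Hence $h$ has the form (5) after a shift and a polynomial rescaling. We express all energies below in the original units.

**Its ground state energy.** On allowed configurations, conjugate $h_0$ by the circuit up to time $t$. For each initial bit string $z$, its quadratic form becomes

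$$\sum_{t=1}^{2G}|f_t-f_{t-1}|^2+\Big(\sum_az_a\Big)|f_0|^2 .$$

For $z=0$, this is a path Laplacian with a constant zero mode and a gap of at least $4/m^2$. For $z\ne0$, the Cauchy–Schwarz inequality bounds each $|f_t|^2$ by $m$ times the form. Thus $h_0$ has a unique zero mode $|\mathrm{hist}\rangle$ and a gap of at least $m^{-2}$.

This history state has overlap $m^{-1/2}$ with the initial configuration $|S_0\rangle$. Its energy under $h$ is $\mu r/m$, where $r$ is the probability that the circuit rejects.

Choose a small constant $\nu>0$, and put $\mu=\nu m^{-4}$ and $\omega=\nu\mu/m^2$. We apply Lemma 2 twice. A polynomially large $\Lambda'$ restricts $h$ to allowed configurations with error at most $\omega$. The gap of $h_0$ then restricts it to $|\mathrm{hist}\rangle$, with error at most $\mu^2/(m^{-2}-2\mu)\le2\omega$. Therefore

$$\frac{\mu r}m-3\omega\le\lambda_{\min}(h)\le\frac{\mu r}m .$$

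**Transfer to the shell model.** Apply Theorem 1 with a sufficiently small inverse-polynomial $\varepsilon\le\omega$. For $\psi=\mathcal E|\mathrm{hist}\rangle$, it gives

$$E_0=E_*+\frac{\mu r}m+O(\omega),\qquad\langle\psi|H-E_0|\psi\rangle=O(\omega).$$

For small $\nu$, the thresholds $E_-=E_*+2\mu/(5m)$ and $E_+=E_*+3\mu/(5m)$ separate $r\le1/3$ from $r\ge2/3$.

The low-energy window has width $\mu/(20m)$. By Markov's inequality, the component of $\psi$ outside it has squared norm $O(\nu/m)$. The overlap of $\mathcal E|S_0\rangle$ with $\psi$ is at least $m^{-1/2}-\varepsilon$ in modulus. For small $\nu$, the state prepared from $S_0$ by Theorem 1 iii) therefore has weight at least $1/(4m)$ in the window.

Rescaling the $V_J$ into $[-1,1]$ completes the reduction. ∎

## 5 Conclusions and outlook

Exact rotational invariance does not make the shell model computationally easier in the worst case, even with one orbit and one kind of nucleon. The possible advantage for ground state energies raised in [1] now has a precise form.

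* With a suitable trial state, a quantum computer solves the problem in polynomial time. No classical computer does so on all instances unless BPP = BQP.
* Without a trial state, no quantum algorithm solves all instances in polynomial time unless BQP = QMA. This includes adaptive variational methods.

The hardness results extend to shell models with several orbits, which contain (1) as a special case. They also apply to the lowest Landau level on the sphere with arbitrary pseudopotentials.

These conclusions have three limitations. First, the interactions are constructed for the proof, and the theorems say nothing about a particular fitted force or nucleus. Second, the shell is dilute and the polynomial overhead is very large. Third, the trial state is guaranteed to overlap a narrow low-energy window, not the exact ground state multiplet. Whether the same completeness results hold at a fixed filling fraction, in particular at mid-shell, remains open.
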